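\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\title{Lipschitz means characterize Lipschitz retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51F30; Secondary 54C20, 54C55, 55P45}
\keywords{Lipschitz mean, Lipschitz mixer, absolute Lipschitz retract, doubling space, bounded turning}

\begin{document}

\begin{abstract}
A closed subset of a Euclidean space is a Lipschitz retract if and only if it is quasiconvex and admits a Lipschitz mean, that is, a symmetric idempotent Lipschitz binary operation. The same conditions characterize the absolute Lipschitz retracts among complete doubling metric spaces. If quasiconvexity is weakened to bounded turning, the space is still an absolute retract in the topological sense.
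\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$, an \emph{$n$-mean} on a metric space $X$ is a continuous map $\mu\colon X^n\to X$ which is invariant under permutations of the variables and satisfies $\mu(x,\dots,x)=x$. A $2$-mean is called a \emph{mean}. Since the work of Aumann~\cite{Aumann} and Eckmann~\cite{Eckmann}, a central question about means has been whether they force a space to be contractible. They do for connected finite polyhedra~\cite{EGH,Weinberger}. They do not for infinite complexes~\cite{Weinberger}, or for continua such as the dyadic solenoid.

Kovalev~\cite{Kovalev} studied Lipschitz means alongside Lipschitz \emph{mixers}, the ternary operations with $\sigma(a,a,b)=\sigma(a,b,a)=\sigma(b,a,a)=a$. Hohti~\cite{Hohti} had shown that a mixer can be used to fill Lipschitz spheres, so that a closed quasiconvex subset of $\R^d$ with a Lipschitz mixer is a Lipschitz retract; see also~\cite[Theorem 2.12]{Heinonen}. A mean appears to be much weaker. The surface $\mu(\gamma(s),\gamma(t))$ that it attaches to a loop $\gamma$ is a M\"obius band, and there is a complete geodesic space with a Lipschitz mean and fundamental group $\Z/3\Z$~\cite[Example 2.2]{Kovalev}. Nevertheless, the following holds.

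\begin{theorem}\label{thm-euclid}
A nonempty closed set $E\subset\R^d$ is a Lipschitz retract of $\R^d$ if and only if it is quasiconvex and admits a Lipschitz mean.
\end{theorem}

This is a special case of our main result (see \S\ref{sec-def} for the terminology).

\begin{theorem}\label{thm-main}
For a complete, quasiconvex, doubling metric space $X$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $X$ admits a Lipschitz $n$-mean for some $n\ge2$;
\item $X$ admits a Lipschitz $n$-mean for every $n\ge2$;
\item $X$ admits a Lipschitz mixer;
\item $X$ has the Lipschitz clustering property;
\item $X$ is an absolute Lipschitz retract.
\end{enumerate}
\end{theorem}

The new implication is (i)$\implies$(v). It says that a Lipschitz rule for averaging two points, with any Lipschitz constant, suffices to extend all Lipschitz maps with values in $X$. The equivalence of (iii) and (v) follows from the work of Hohti and of Lang and Schlichenmaier~\cite{LS}.

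For spaces that may have no rectifiable curves we obtain a topological conclusion.

\begin{theorem}\label{thm-BT}
A complete doubling metric space of bounded turning which admits a Lipschitz $n$-mean for some $n\ge 2$ is an absolute retract. In particular, it is contractible and locally contractible.
\end{theorem}

The proofs start from Hopf's observation~\cite{Hopf} that a rational cohomology class of even degree which is additive under a multiplication has nonzero powers of all orders. In Section~\ref{sec-acyclic} we use it to show that the homology of $X$ disappears after a bounded change of scale. The work lies in replacing the finite generation that is available for polyhedra. This gives Theorem~\ref{thm-BT}, but it yields only H\"older fillings of Lipschitz spheres.

To improve the exponent, in Section~\ref{sec-characters} we use the mean to move all small spheres into very few balls. Lipschitz homotopy classes can then be represented in a nuclear space, and a theorem of Banaszczyk~\cite{Banaszczyk} shows that any obstruction to a better filling is detected by a character. In Section~\ref{sec-extension} a version of Hopf's argument with estimates shows that such characters vanish. After finitely many improvements the exponent equals $1$. Section~\ref{sec-remarks} contains examples and questions.

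\section{Definitions and preliminary results}\label{sec-def}

All spaces are nonempty, balls are closed, and products carry the maximum metric. The coordinate projections are denoted $\pi_i$. A metric space $X$ is \emph{doubling} if each ball is covered by a bounded number of balls of half its radius. It has \emph{bounded turning} if, for some $C$, any $x,y\in X$ lie in a continuum of diameter at most $Cd(x,y)$. It is \emph{Lipschitz $m$-connected} with constant $\kappa$ if for $0\le j\le m$ every $\lambda$-Lipschitz map $S^j\to X$ has a $\kappa\lambda$-Lipschitz extension to $B^{j+1}$. The case $m=0$ is \emph{quasiconvexity}.

An \emph{absolute Lipschitz retract} is a metric space that is a Lipschitz retract of every metric space containing it. Let $X(n)$ be the space of nonempty subsets of $X$ with at most $n$ points, with the Hausdorff metric. The \emph{Lipschitz clustering property} is the existence of Lipschitz retractions $X(n)\to X(n-1)$ for all $n\ge2$.

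Besides basic algebraic topology, we need three results.

\begin{theorem}[Lang--Schlichenmaier {\cite[\S\S1--2]{LS}}]\label{thm-LS}
A doubling metric space has finite topological dimension. If it is complete and Lipschitz $m$-connected for every $m$, it is an absolute Lipschitz retract.
\end{theorem}

\begin{theorem}[Borel; see {\cite[\S3.C]{Hatcher}}]\label{thm-Borel}
Let $A$ be a finite-dimensional, connected, graded commutative, associative Hopf algebra over $\F_p$, not necessarily coassociative. As an algebra, $A$ is a tensor product of exterior algebras on generators of odd degree and algebras $\F_p[x]/(x^{p^i})$, where $\deg x$ is even if $p\ne2$. In particular, either $A=\F_p$ or $p$ divides the Euler characteristic of $A$.
\end{theorem}

\begin{theorem}[Banaszczyk \cite{Banaszczyk}]\label{thm-Ban}
If $K$ is a closed additive subgroup of a real nuclear Fr\'echet space and $a\notin K$, there is a continuous linear functional $\xi$ with $\xi(K)\subset\Z$ and $\xi(a)\notin\Z$.
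\end{theorem}

Fix integers $n,N\ge2$ and a number $L\ge1$. Let $\cC$ be the class of pseudometric spaces $X$ such that:
\begin{enumerate}[(C1)]
\item for each $r>0$, a set of diameter less than $5r$ whose points are more than $r$ apart has at most $N$ points;
\item any $x,y\in X$ can be joined by $N$ steps of length at most $d(x,y)/2$;
\item $X$ has an $L$-Lipschitz $n$-mean $\mu$.
\end{enumerate}
A doubling space of bounded turning satisfies (C1) and (C2) for some $N$. For (C2), use a fine net in a continuum joining $x$ to $y$. Here an \emph{$r$-net} is a maximal set whose points are more than $r$ apart. By (C1), an $r$-net in a ball of radius $R\ge r$ has at most $(2R/r)^C$ points.

Unless stated otherwise, constants depend only on $n,N,L$ and the degrees of the chains involved. This includes the constants implicit in the symbol $\lesssim$.

Fix a nonprincipal ultrafilter on $\mathbb N$, and say ``for most $i$'' when a set of indices belongs to it. The \emph{ultraproduct} of pointed spaces $(X_i,o_i)$ consists of the sequences $(x_i)$ with $\sup d(x_i,o_i)<\infty$, where two sequences are identified if they are equal for most $i$. Its pseudometric is the ultralimit of the distances. The class $\cC$ is closed under rescaling and ultraproducts.

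When $l$ is a power of $n$, define $\mu_l\colon X^l\to X$ by $\mu_n=\mu$ and $\mu_{nl}=\mu\circ(\mu_l\times\dots\times\mu_l)$. This map is idempotent and $L_l$-Lipschitz, where $L_l=l^{\log_nL}$. \emph{Throughout the paper, $k$ is the least power of $n$ with $k\ge N$.} Given a base point $o$, let
\[
T(x)=\mu_k(x,o,\dots,o).
\]
Putting $x$ in any other slot gives the same map.

For $A\subset X$, the \emph{Vietoris complex} $V_r(A)$ is the simplicial set whose $j$-simplices are the tuples $(x_0,\dots,x_j)\in A^{j+1}$ of diameter at most $r$. By (C2), $V_r(X)$ is connected. Since $V_r(A^k)=V_r(A)^k$, the map $\mu_k$ is simplicial from $V_r(X)^k$ to $V_{L_kr}(X)$.

Chains have integer coefficients by default. The \emph{mesh} of a chain is the largest diameter of its simplices, and its \emph{mass} is the sum of the absolute values of its coefficients. Chains in $X_i$ of bounded mass, at bounded distance from $o_i$, define a chain in the ultraproduct. An identity between such chains holds in the ultraproduct exactly when it holds for most $i$. We record four standard facts.

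\begin{enumerate}[(V1)]
\item The complex $V_\infty(A)$ is acyclic, because a cycle can be coned off to any point.
\item Moving the vertices to an $r$-net of $A$ gives a map $V_r(A)\to V_{3r}(A)$, homotopic to the inclusion by the prism operator. If $A$ lies in a ball of radius $tr$, the net spans one of finitely many complexes. In that case every cycle of $V_r(A)$ is homologous in $V_{3r}(A)$ to an integer combination of cycles of mass at most $C(t)$. Also, every boundary of mass $M$ in $V_r(A)$ bounds a chain of mass at most $C(t,M)$ in $V_{3r}(A)$.
\item There is a linear operator $H$ from chains of $V_r(A)$ to chains of $V_{3r}(A)$, increasing mass by a bounded factor, such that
\[
w=\partial Hw+H\partial w\qquad\text{whenever }\deg w\ge N.
\]
Indeed, order the net, and follow the map in (V2) by the chain map that sorts the vertices with sign and kills the simplices with a repeated vertex. The latter is homotopic to the identity by a homotopy that uses only the vertices of each simplex and depends only on their order. By (C1) the composition vanishes in degrees $\ge N$.
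\item Let $c^{\times k}$ be the $k$-fold shuffle product of a $q$-chain $c$, where $q>0$ is even. Then, with powers taken for the cup product,
\[
\Big(\sum_i\pi_i^*u\Big)^k(c^{\times k})=k!\,u(c)^k
\]
if $u$ is a cohomology class and $c$ is a cycle, over any commutative ring. The formula also holds for any alternating real $q$-cochain $u$ and any $q$-chain $c$. Indeed, $\pi_{i_1}^*u\cup\dots\cup\pi_{i_k}^*u$ vanishes on a shuffle unless its $j$th block of $q$ steps lies in the factor $i_j$ for every $j$, and such shuffles are even.
\end{enumerate}

\section{Acyclicity at all scales}\label{sec-acyclic}

In this section $W$ always denotes a complex $W(x,r,R)=V_r(B(x,R))$, where $x\in X\in\cC$ and $0<r\le R\le\infty$. Its \emph{ratio} is $R/r$, and $CW$ stands for $W(x,Cr,CR)$. We abbreviate $V_r(X)$ to $V_r$.

\begin{theorem}\label{thm-acyclic}
There is $C$ such that $\widetilde H_j(W)\to\widetilde H_j(CW)$ is zero for all $j$ and all $W$.
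\end{theorem}

We begin with a bound on ranks.

\begin{lemma}\label{lem-rank}
For every field $\F$ there is $\Lambda$ such that the total rank of $H_*(V_r;\F)\to H_*(V_{\Lambda r};\F)$ is bounded independently of $X\in\cC$ and $r$.
\end{lemma}

\begin{proof}
A class $x$ of degree $j>0$ is \emph{primitive} if the diagonal map sends it to $x\otimes1+1\otimes x$. Applying $\mu_k$ to the $k$-fold diagonal of such a class gives
\begin{equation}\label{eq-primitive}
x=kT_*x\qquad\text{in }H_j(V_{L_kr};\F).
\end{equation}
Suppose that primitive classes $x_1,\dots,x_k\in H_j(V_r;\F)$ remain independent in $V_{3L_kr}$. Then so do the classes $T_*x_i$, and we can choose dual cohomology classes $u_i$. By primitivity, $u_1\cup\dots\cup u_k$ has the value $\pm1$ on $\mu_{k*}(x_1\times\dots\times x_k)$. This contradicts (V3).

Now use induction on $j<N$. If the ranks in lower degrees are bounded, the reduced diagonal maps the image of $H_j(V_r;\F)$ in $H_j(V_{\Lambda r};\F)$ into a space of bounded dimension. So the primitive classes have bounded codimension in this image. They span fewer than $k$ dimensions in $V_{3L_k\Lambda r}$. The degrees $j\ge N$ are covered by (V3).
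\end{proof}

The maximum of this rank over $X$ and $r$ is nonincreasing in $\Lambda$. Hence it has a constant value $\nu$ for $\Lambda\ge\Lambda_0$, which we call the \emph{stable rank}. The same applies to the rank in a single degree.

We say that a positive integer \emph{kills $\widetilde H_j(W)$ in $W'$} if it annihilates the image of $\widetilde H_j(W)\to\widetilde H_j(W')$. The following statement will be proved by induction.
\begin{itemize}
\item[$(P_m)$] There are $e$ and $C$ such that $e$ kills $\widetilde H_j(W)$ in $CW$ for all $j\le m$ and all $W$.
\end{itemize}
Iterating (C2) gives $(P_0)$ with $e=1$. \emph{In the next four lemmas, $m\ge1$ and $(P_{m-1})$ is assumed.}

\begin{lemma}\label{lem-tools}
There are $C$ and a positive integer $e$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item For every $r>0$ there is a chain map $S_r$ from $V_\infty$ to $V_{Cr}$, defined in degrees $\le m$, such that $S_r\sigma$ lies within distance $C\diam\sigma$ of $\sigma$, and $S_r\sigma=e\sigma$ if $\diam\sigma\le r$. For any $m$-cycle $z$ in any $W$, the cycles $S_rz$ and $ez$ are homologous in $CW$.
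\item If $z$ is an $m$-cycle in $W$, then $e(z-kTz)$ bounds in $CW$. Here $T$ is based at the center of $W$.
\item Let $m$ be even, $A$ a commutative ring, and $u\in H^m(CW;A)$. Then $e\,u(z)^k=0$ for every $m$-cycle $z$ in $W$.
\item Let $m$ be odd, and let $a$ be a rational $m$-cochain on $CW$ with $\delta a$ integral. If $z$ is an $m$-cycle in $W$ and $bz$ bounds in $W$, where $b\in\mathbb N$, then $b$ divides $e\,(b\,a(z))^k$.
\end{enumerate}
If $(P_{m-1})$ holds with $e=1$, so does \textup{(a)}.
\end{lemma}

\begin{proof}
It suffices to find constants for each part separately. Let $e_0$ be the integer in $(P_{m-1})$.

(a) Let $S^0$ be the identity on vertices. For a $j$-simplex $\sigma$, put $S^j\sigma=e_0^j\sigma$ if $\diam\sigma\le r$. Otherwise let $S^j\sigma$ be a filling of $e_0S^{j-1}\partial\sigma$ provided by $(P_{m-1})$. Take $S_r=e_0^{m-j}S^j$ in degree $j$. The last assertion follows from the acyclic carrier theorem, with $\sigma$ carried by $V_\infty$ of its $(C\diam\sigma)$-neighborhood.

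(b) Let $\varepsilon$ be the chain map that sends each vertex to the center of $W$ and vanishes in positive degrees. The same induction gives constants $e_1,C'$ and maps $h$ from chains of $W$ to chains of $C'W$ with $\partial h+h\partial=e_1(\mathrm{id}-\varepsilon)$ in degrees $<m$. Set $h=0$ in degrees $\ge m$. The chain map $f=e_1\,\mathrm{id}-\partial h-h\partial$ is homotopic to $e_1\,\mathrm{id}$ and equals $e_1\varepsilon$ in degrees $<m$. Therefore
\[
f^{\otimes k}=e_1^{k-1}\sum_i\iota_if\pi_i\qquad\text{in degree }m,
\]
where $\iota_i$ is the inclusion of the $i$th factor. Let $C\ge3L_kC'$ and $u\in H^m(CW;A)$, where $A$ is any abelian group. By the Eilenberg--Zilber theorem, $e_1^k(\mu_k^*u-\sum\pi_i^*T^*u)=0$ on $W^k$. Restriction to the diagonal gives $e_1^k(u-kT^*u)=0$ on $W$. With $A=\Q/\Z$ this proves (b). The two identities together give
\begin{equation}\label{eq-additive}
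e_1^k\Big(k\mu_k^*u-\sum_i\pi_i^*u\Big)=0\qquad\text{on }W^k.
\end{equation}

(c) By (V3), $u^k$ vanishes on $\mu_k(z^{\times k})$. Now \eqref{eq-additive} and (V4) give $e_1^{k^2}k!\,u(z)^k=0$.

(d) The class $u=[\delta a]$ is the Bockstein of a class in $H^m(CW;\Q/\Z)$. So it also satisfies \eqref{eq-additive}, and it has even degree. If $\partial c=bz$, then $c$ is a cycle modulo $b$ and $u(c)=b\,a(z)$. Repeat the proof of (c) over $\Z/b\Z$, with $c$ in place of $z$.
\end{proof}

\begin{lemma}\label{lem-rational}
The stable rank over $\Q$ in degree $m$ is zero.
\end{lemma}

\begin{proof}
For even $m$ this follows from Lemma~\ref{lem-tools}(c). Let $m$ be odd, and suppose that the stable rank is $\nu\ge1$. Take $\Lambda$ sufficiently large in terms of $C$, $L_k$ and $\Lambda_0$. There are $X\in\cC$ and cycles $g_1,\dots,g_\nu$ in $V_1$ that are independent in $H_m(V_\Lambda;\Q)$. Choose a base point $o$ and a rational cocycle $\alpha$ on $V_\Lambda$ with $\alpha(g_1)=1$.

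We claim that for each $M$ the cocycle $\alpha$ takes finitely many values on the cycles of $V_{3C}$ whose mass and diameter are at most $M$. Otherwise, take such cycles $h_i$ with distinct values $\alpha(h_i)$, and let $y_i$ be a vertex of $h_i$. The $\nu+1$ cycles
\[
Th_i,\qquad \mu_k(y_i,g_j,o,\dots,o)\quad(1\le j\le\nu)
\]
have bounded mass and lie at bounded distance from $Ty_i$. In $H_m(V_\Lambda;\Q)$ they represent $h_i/k$ and $g_j/k$. This follows from Lemma~\ref{lem-tools}(b), after moving $y_i$ to $o$ by steps of length at most $1$.

The ultraproduct of $(X,Ty_i)$ belongs to $\cC$. So a nontrivial integer combination of the corresponding $\nu+1$ cycles bounds there, with mesh at most $3CL_k\Lambda_0<\Lambda$. The same combination bounds in $V_\Lambda(X)$ for most $i$. The coefficient of $Th_i$ is nonzero because the $g_j$ are independent. Hence $\alpha(h_i)$ is the same for most $i$, a contradiction which proves the claim.

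Choose $r\ge\Lambda$ so that $g_1$ bounds in $V_r$. By the claim and (V2), the numbers $\alpha(S_1\partial\sigma)$, with $\sigma$ an $(m+1)$-simplex of $V_{Cr}$, have a common denominator $D$. Thus the cochain $a=D\,\alpha\circ S_1$ on $V_{Cr}$ has integral coboundary.

Given $j$, let $z=T^jS_\epsilon g_1$ with $C\epsilon L_k^j\le1$, and let $b=ek^j$. By Lemma~\ref{lem-tools}(a),(b), the cycle $bz$ is homologous to $e^2g_1$ in $V_\Lambda$. It therefore bounds in $V_r$. Since $S_1z=ez$, we have $b\,a(z)=De^3$. By Lemma~\ref{lem-tools}(d), $ek^j$ divides $e(De^3)^k$. This is impossible for large $j$.
\end{proof}

\begin{lemma}\label{lem-local}
There is $C_0$ such that for every $t<\infty$ some integer kills $H_m(W)$ in $C_0W$ for all $W$ of ratio at most $t$. This integer can be taken to be $1$ if $(P_{m-1})$ holds with $e=1$ and, for some $\Lambda_0$, all the maps $H_m(V_r)\to H_m(V_{\Lambda_0r})$ are zero.
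\end{lemma}

\begin{proof}
Let $\Lambda=3\Lambda_0+1$. We first show that for each $t$ there are $b$ and $M$ such that
\begin{equation}\label{eq-far}
b\text{ kills }H_m(W(x,r,tr))\text{ in }W(x,\Lambda r,Mr)
\end{equation}
for all $X,x,r$. Otherwise, by rescaling and (V2), there are cycles $z_i$ of bounded mass in $W(x_i,3,3t)$ such that $i!\,z_i$ does not bound in $W(x_i,\Lambda,i)$. This contradicts Lemma~\ref{lem-rational} in the ultraproduct.

Now let $z$ be a cycle in $W(x,r,R)$, and put $C'=2C\Lambda$. Suppose that a multiple of $z$ bounds a chain $c$ of mesh at most $\rho$, where $\rho\ge C'r$. Applying $S_{\rho/C'}$ expresses $e$ times this multiple as a combination of the cycles $S_{\rho/C'}\partial\sigma$, with $\sigma$ in $c$. Each has mesh at most $\rho/(2\Lambda)$ and diameter $\lesssim\rho$. By \eqref{eq-far}, a fixed multiple of each bounds a chain of mesh at most $\rho/2$ at distance $\lesssim\rho$ from $c$.

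Start with the cone over $z$ and $\rho=2R$, and repeat until $\rho<C'r$. The number of steps is bounded in terms of $R/r$, and the total displacement is $\lesssim R$. Under the additional hypotheses all multipliers equal $1$.
\end{proof}

\begin{lemma}\label{lem-exponent}
Statement $(P_m)$ holds.
\end{lemma}

\begin{proof}
Let $C_1=C_0(C+1)+1$ and $C_2=CC_1$. Fix $t$. Let $b$ be the least integer that kills $H_m(W)$ in $C_1W$ for all $W$ of ratio at most $t$. Define $b'$ likewise with $C_2$ in place of $C_1$. Both exist by Lemma~\ref{lem-local}, and $b'\mid b$. We must bound $b$ independently of $t$.

First we show that $b\mid e'b'$ for some $e'$ independent of $t$. Let $z$ be a cycle in $W=W(x,r,R)$, and let $\epsilon$ be a small constant. The cycle $z'=S_{\epsilon r}z$ is homologous to $ez$ in $CW$, and its mesh is at most $C\epsilon r\le C\epsilon R$. By Lemma~\ref{lem-local}, a multiple of $z'$ depending only on $\epsilon$ bounds a chain $c$ of mesh at most $C_0C\epsilon R$ in $B(x,(C_1-1)R)$.

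Apply $S_{C\epsilon r}$ to $\partial c$. We find that $e'z$, with $e'$ depending only on $\epsilon$, is homologous in $C_1W$ to a combination of the cycles $S_{C\epsilon r}\partial\sigma$. If $\epsilon$ is small enough, each of them lies in a complex $W'=W(y,r/C_2,R/C_2)$, where $y$ is a vertex of $c$. This complex has the same ratio as $W$, and $C_2W'\subset C_1W$. Hence $b\mid e'b'$.

Next let $b_z$ be the order of $z$ in $H_m(C_2W)$. Choose a homomorphism $\chi\colon H_m(C_2W)\to\Q/\Z$ with $\chi(z)=1/b_z$. We claim that
\begin{equation}\label{eq-divides}
b\mid e\,(b/b_z)^k.
\end{equation}
Suppose $m$ is even. On $H_m(CW)$ the values of $\chi$ lie in $b^{-1}\Z/\Z\cong\Z/b\Z$. The resulting homomorphism is induced by some $u\in H^m(CW;\Z/b\Z)$ with $u(z)=b/b_z$, and Lemma~\ref{lem-tools}(c) applies. If $m$ is odd, represent $\chi$ by a rational cochain with integral coboundary and apply Lemma~\ref{lem-tools}(d) to $C_1W$.

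The greatest common divisor of the numbers $b/b_z$, over all $z$ and $W$, is $b/b'$. So \eqref{eq-divides} shows that $b$ divides $e(b/b')^k$, which divides $e(e')^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-acyclic}]
We now have $(P_m)$ for all $m$, and by (V3) the same $e$ and $C$ serve in all degrees. Fix a prime $p$, and let $\nu$ be the total stable rank over $\F_p$. We will show that $\nu=1$.

For each large $i$ choose $X_i\in\cC$ for which $H_*(V_1;\F_p)\to H_*(V_i;\F_p)$ has rank $\nu$. Let $I_s$ be the image of $H_*(V_1;\F_p)$ in $H_*(V_s;\F_p)$. By the maximality of $\nu$, the inclusions identify the spaces $I_s$, $\Lambda_0\le s\le i$, with a single graded coalgebra $I$ of dimension $\nu$. For the same reason, all of $H_*(V_s;\F_p)$ maps into $I_{\Lambda_0s}$ when $1\le s\le i/\Lambda_0$.

Consequently, $\mu_k(x,y,o,\dots,o)$ induces a coalgebra map $I\otimes I\to I$ whose restriction to either factor is $T_*$. By \eqref{eq-primitive}, $T_*$ is injective on primitive elements. A nonzero element of least degree in its kernel would be primitive, so $T_*$ is bijective. Composing with $T_*^{-1}$ gives a product with a unit. The dual of $I$ is thus a Hopf algebra as in Theorem~\ref{thm-Borel}. To conclude that $\nu=1$, it suffices to show that $I$ has Euler characteristic $1$ for most $i$.

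Let $\mathbf H_j(A)$ be the direct limit, as $s\to\infty$, of the ultraproducts of the groups $\widetilde H_j(V_s(X_i);A)$. Write $\mathbf H_j=\mathbf H_j(\Z)$. For $j>0$, the dimension of $\mathbf H_j(\F_p)$ equals that of the degree $j$ part of $I$ for most $i$. Ultraproducts and direct limits preserve exactness, so we have exact sequences
\[
0\to\mathbf H_j/p\mathbf H_j\to\mathbf H_j(\F_p)\to\ker(p\colon\mathbf H_{j-1}\to\mathbf H_{j-1})\to0.
\]
Each $\mathbf H_j$ is annihilated by $e$ and has finitely many elements of order $p$. Its $p$-primary part is therefore finite, and the kernel and cokernel of $p$ have equal dimension. Since $\mathbf H_j=0$ for $j=0$ and for $j\ge N$, we get $\sum(-1)^j\dim\mathbf H_j(\F_p)=0$, as required.

Since $\nu=1$, every class in $\widetilde H_j(V_r)$ becomes divisible by $p$ after a bounded change of scale. Apply this in turn to the prime factors of $e$. The class becomes divisible by $e$, and then zero. The second part of Lemma~\ref{lem-local} now gives $(P_m)$ with $e=1$, by induction on $m$.
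\end{proof}

The passage from here to Theorem~\ref{thm-BT} uses the familiar method of repeated subdivision; compare~\cite{Riley}.

\begin{proof}[Proof of Theorem~\ref{thm-BT}]
For each $j$ there is $C_j$ such that the inclusion $W\to C_jW$ factors, up to homotopy, through a $j$-connected complex. For $j=0$ this is $(P_0)$.

For $j=1$, note that $\mu_k$ induces a homomorphism $\pi_1(W)^k\to\pi_1(L_kW)$ equal to $T_*$ on each factor. So the image of $T_*$ is abelian, and so is the image of the inclusion, which is $g\mapsto(T_*g)^k$. Together with Theorem~\ref{thm-acyclic}, this makes the fundamental group trivial after a bounded dilation. The inclusion then extends over $2$-cells that kill this group.

For $j\ge2$, place the map of Theorem~\ref{thm-acyclic} between two factorizations through $(j-1)$-connected complexes. By the Hurewicz theorem the resulting map between these complexes is zero on $\pi_j$, so it extends over $(j+1)$-cells that kill $\pi_j$.

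We now show by induction on $j$ that a continuous map $f\colon S^j\to X$ whose image has diameter $\rho$ extends to $B^{j+1}$ with image of diameter $\lesssim\rho$. Triangulate $S^j$ so that the image of each simplex has diameter at most $\epsilon\rho$. By the above and relative simplicial approximation, the vertex map extends to a triangulation of $B^{j+1}$, with mesh $\lesssim\epsilon\rho$ and diameter $\lesssim\rho$. The inductive hypothesis extends $f$ over the $j$-skeleton. If $\epsilon$ is a small enough constant, the boundary of each $(j+1)$-simplex then has image of diameter at most $\rho/2$.

Repeat the construction in each of these simplices, and so on. At every stage, fill the simplices by cones in a Banach space containing $X$. The resulting maps converge uniformly, and the limit takes values in $X$ by completeness.

Thus $X$ is $j$-connected and locally $j$-connected for all $j$. Being finite-dimensional, it is an absolute retract~\cite[Chapter V]{Hu}.
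\end{proof}

\section{Lipschitz homotopy classes and their characters}\label{sec-characters}

Fix $m\ge1$ and $\kappa$, on which constants may now depend. Let $\cL$ be the class of complete metric spaces in $\cC$ that are Lipschitz $(m-1)$-connected with constant $\kappa$. Put $q=m+1$, and let $\Delta$ be a regular $q$-simplex of diameter $1$.

Let $(Y,o)$ be an ultraproduct of pointed spaces $X_i\in\cL$. An \emph{admissible map} from a compact polyhedron to $Y$ is a sequence of uniformly Lipschitz maps $f_i$ into $X_i$, at bounded distance from the base points, taken up to equality for most $i$. We let $\Lip f$ be the ultralimit of $\Lip f_i$. A \emph{sphere} is an admissible map $\partial\Delta\to Y$.

The admissible singular simplices form an $(m-1)$-connected Kan complex $\cS$. Its fundamental group is abelian, by the argument in the proof of Theorem~\ref{thm-BT}. Let
\[
G=H_m(\cS).
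\]
By the Hurewicz theorem, each element of $G$ is the class $[f]$ of a sphere, and spheres in the same class are joined by an admissible homotopy.

If $l$ is a power of $n$, then $H_m(\cS^l)=G^l$. The homomorphism $\mu_{l*}$ is the same on each factor and is the identity on the diagonal. Hence
\begin{equation}\label{eq-EH}
l\,[\mu_lZ]=\sum_{i=1}^l[\pi_iZ]\qquad\text{for every $m$-cycle $Z$ in $\cS^l$.}
\end{equation}

For $y\in Y$ and an admissible simplex $\tau$ of dimension less than $m$, Lipschitz connectivity provides a cone $y*\tau$ with $\Lip(y*\tau)\lesssim\Lip\tau+\dist(y,\tau)$. We choose the cones by induction on dimension, compatibly with faces. If $\tau$ has dimension $m$, then $\tau-y*\partial\tau$ is the fundamental cycle of a sphere with the same Lipschitz bound. Any $m$-cycle $\sum\pm\tau$ is the signed sum of these spheres. A sign can be absorbed by a reflection of $\Delta$.

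Realize the Vietoris simplices of dimension at most $m$ in $\cS$ by
\[
J(y_0)=y_0,\qquad J(y_0,\dots,y_j)=y_0*J(y_1,\dots,y_j).
\]
Define a $G$-valued $q$-cocycle on $V_\infty(Y)$ by $\Omega(\sigma)=[J\partial\sigma]$. This is the class of a sphere through the vertices of $\sigma$, with Lipschitz constant $\lesssim\diam\sigma$.

For $0<h<1$, let $\Delta_h$ be an edgewise subdivision of $\Delta$ into simplices of diameter comparable to $h$, with ordered vertices. It has $\lesssim h^{-q}$ simplices, and $\partial\Delta_h$ has $\lesssim h^{-m}$.

\begin{lemma}\label{lem-compare}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Let $f$ be a sphere with $\Lip f\le\lambda$. Send each vertex $v$ of $\partial\Delta_h$ to a point within $h\lambda$ of $f(v)$, and let $z$ be the resulting Vietoris cycle. If $z=\partial c$, then $[f]-\Omega(c)$ is a sum of $\lesssim h^{-m}$ spheres with Lipschitz constants $\lesssim h\lambda$, at distance $\lesssim h\lambda$ from $f$.
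\item There is a $G$-valued $m$-cochain $\Gamma$ on $V_\infty(Y^k)$ such that
\begin{equation}\label{eq-Omega}
k\mu_k^*\Omega-\sum_i\pi_i^*\Omega=\delta\Gamma.
\end{equation}
Each $\Gamma(\sigma)$ is a sum of boundedly many spheres whose Lipschitz constants, and distances from $\mu_k\sigma$, are $\lesssim\diam\sigma$.
\item There is $M$ such that every sphere $f$ with $\Lip f\le\lambda$, $\lambda>0$, is equal in $G$ to a sum of at most $M$ spheres with Lipschitz constants at most $\lambda/2$, lying within $M\lambda$ of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Phi$ and $\Psi$ assign admissible simplices to the simplices $\sigma$ of dimension $\le m$ of some complex, compatibly with faces. Suppose that the Lipschitz constants of $\Phi\sigma$ and $\Psi\sigma$, and their mutual distance, are $\lesssim r(\sigma)$, where $r$ does not increase on passing to faces. In dimensions less than $m$ define inductively
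\[
D\sigma=y*(\Phi\sigma-\Psi\sigma-D\partial\sigma),
\]
where $y$ is a vertex of $\Phi\sigma$. In dimension $m$ let $\gamma(\sigma)=[\Phi\sigma-\Psi\sigma-D\partial\sigma]$. Then $[\Phi Z]-[\Psi Z]=\gamma(Z)$ for each $m$-cycle $Z$. Moreover, $\gamma(\sigma)$ is a sum of boundedly many spheres through a vertex of $\Phi\sigma$, with Lipschitz constants $\lesssim r(\sigma)$.

For (a), let $\Phi\sigma=f|_\sigma$, let $\Psi$ be the vertex map followed by $J$, and let $r=h\lambda$. For (b), let $\Phi\sigma=J\mu_k\sigma$, $\Psi\sigma=\mu_k\circ(J\pi_1\sigma,\dots,J\pi_k\sigma)$, and $r(\sigma)=\diam\sigma$. By \eqref{eq-EH} we can take $\Gamma=k\gamma$.

For (c), apply (a) with a small constant $h$. By Theorem~\ref{thm-acyclic} and (V2), the cycle $z$ bounds a chain $c$ of mesh $\lesssim h\lambda$ and mass at most $C(h)$, at distance $\lesssim\lambda$ from $f$.
\end{proof}

Iterating (c) shows that
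\begin{equation}\label{eq-small}
\text{each $g\in G$ is a sum of arbitrarily small spheres in a fixed bounded set,}
\end{equation}
where smallness refers to the Lipschitz constant and the set depends on $g$. For $s>m$ define a group seminorm on $G$ by
\[
|g|_s=\inf\Big\{\sum_j(\Lip f_j)^s\colon g=\sum_j[f_j]\Big\},
\]
the sums being finite. Part (c) shows that $|\cdot|_s$ vanishes identically if $2^s>M$. Our aim is to prove the same for $s=q$.

A ball of radius $1$ has room for a power of $1/\rho$ disjoint spheres of size $\rho$. The next lemma shows that up to homotopy, and modulo smaller spheres, far fewer are needed. Put
\[
\rho_j=2^{-j^2},\qquad \lambda_j=\rho_j/\rho_{j+1}=2^{2j+1}.
\]
Let $U_j\subset G$ be the set of classes of spheres in $B(o,1/\rho_j)$ with Lipschitz constant at most $\rho_j$.

\begin{lemma}\label{lem-compress}
For all large $j$ there is a set $E_j$ of at most $2^{Cj}$ spheres, with Lipschitz constants at most $j^C\rho_j$, such that every element of $U_j$ is a sum of at most $j^C\lambda_j^m$ terms, each of which belongs to $U_{j+1}$ or equals $\pm[f]$ with $f\in E_j$.
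\end{lemma}

\begin{proof}
The value of $C$ may increase during the proof. Let $l$ be a power of $n$ with $j\le l<nj$, so that $L_l\le j^C$. Let $A$ be a $\rho_j$-net in $B(o,1/\rho_j)$. It has at most $2^{Cj^2}$ points. Cover $\mu_l(A^l)\subset B(o,L_l/\rho_j)$ by at most $2^{Cj^2}$ balls $B(v,L_l\rho_j)$ with centers in this set. Say that $v$ \emph{serves} $x\in A$ if $x$ is an entry of a tuple in $A^l$ that $\mu_l$ sends into $B(v,L_l\rho_j)$.

For any nonempty $A'\subset A$, one of the balls receives at least $2^{-Cj^2}(\#A')^l$ tuples from $(A')^l$. Taking $l$th roots, we see that its center serves at least $2^{-Cj}\#A'$ points of $A'$. Choose centers greedily, each time letting $A'$ be the set of points not yet served. Then $\lesssim j^22^{Cj}$ centers serve all of $A$.

Let $f$ be a sphere as in the definition of $U_j$, and let $x\in A$ be within $\rho_j$ of it. Take a chosen center $v$ that serves $x$, and a tuple that witnesses this. Replace the entry $x$ by $f$ and apply $\mu_l$. This gives a sphere $f'$ with $\Lip f'\le L_l\rho_j$, contained in $B(v,CL_l\rho_j)$. By \eqref{eq-EH}, $[f]=l[f']$.

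Let $\epsilon$ be a small constant, and fix an $\epsilon\rho_{j+1}$-net in this ball for each $v$. Apply Lemma~\ref{lem-compare}(a) to $f'$ with $\lambda=L_l\rho_j$ and $h=\epsilon/(L_l\lambda_j)$. Send the vertices to the net, and let $c$ be the cone over $z$ with apex $v$. For large $j$ the error $[f']-\Omega(c)$ is a sum of $\lesssim h^{-m}$ elements of $U_{j+1}$. The class $\Omega(c)$ is a signed sum of $\lesssim h^{-m}$ spheres $J\partial(v,y_0,\dots,y_m)$ with $y_0,\dots,y_m$ in the net. Let $E_j$ consist of all such spheres. There are at most $2^{Cj}$ centers, and each net has at most $2^{Cj}$ points, so $\#E_j$ satisfies the required bound.
\end{proof}

A homomorphism $\chi\colon G\to\R/\Z$ will be called a \emph{character of order $t$} if for each bounded set $B\subset Y$ there is $C_B$ such that
\[
\dist(\chi[f],0)\le C_B(\Lip f)^t\qquad\text{for all spheres $f$ in $B$.}
\]
Only spheres with small $\Lip f$ matter in this condition.

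\begin{lemma}\label{lem-characters}
Let $t>m$. If every character of order $t$ is trivial, then $|\cdot|_s$ vanishes on $G$ for all $s>t$.
\end{lemma}

\begin{proof}
Choose $j_0$ so that for $j\ge j_0$ Lemma~\ref{lem-compress} applies and $j^C\lambda_j^m\le\lambda_j^t$. Let $\mathcal E$ be the Fr\'echet space of real families $a=(a_f)$, indexed by the disjoint union of the sets $E_j$, $j\ge j_0$, such that
\[
\|a\|_s=\sum_j\rho_j^s\sum_{f\in E_j}|a_f|<\infty\qquad\text{for all }s>t.
\]
We have $\sum_j\rho_j^\epsilon\,\#E_j<\infty$ for every $\epsilon>0$. So the ratio of the weights of $\|\cdot\|_s$ and $\|\cdot\|_{s'}$ is summable whenever $s>s'$. By the Grothendieck--Pietsch criterion~\cite[\S6.1]{Pietsch}, $\mathcal E$ is nuclear.

Let $\widehat G$ be the Hausdorff completion of $G$ for the seminorms $|\cdot|_s$, $s>t$. For finitely supported integer families, $|\sum a_f[f]|_s\le C(s,s')\|a\|_{s'}$ when $t<s'<s$. Hence $a\mapsto\sum a_f[f]$ extends to a continuous homomorphism $\Phi\colon\mathcal E_\Z\to\widehat G$, where $\mathcal E_\Z$ is the closed subgroup of integer families. Its kernel $K$ is closed in $\mathcal E$.

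Let $u\in U_j$. Apply Lemma~\ref{lem-compress} to $u$, then to the resulting elements of $U_{j+1}$, and so on. Step $i\ge j$ produces at most $(\rho_j/\rho_{i+1})^t$ terms from $\pm E_i$ and $U_{i+1}$. The remainders tend to zero in $\widehat G$. We obtain $a\in\mathcal E_\Z$ such that $\Phi(a)$ is the image of $u$, and
\begin{equation}\label{eq-expansion}
\|a\|_s\le\sum_{i\ge j}\rho_i^s\Big(\frac{\rho_j}{\rho_{i+1}}\Big)^t
\le\rho_{j+1}^t\sum_{i\ge j_0}\lambda_i^{2t}\rho_i^{s-t}=C(s)\,\rho_{j+1}^t.
\end{equation}
By \eqref{eq-small}, the whole image of $G$ in $\widehat G$ lies in $\Phi(\mathcal E_\Z)$. This defines a homomorphism $G\to\mathcal E_\Z/K$.

Suppose that some $g$ has nonzero image. Theorem~\ref{thm-Ban} gives a functional $\xi$ which induces a homomorphism $\chi\colon G\to\R/\Z$ with $\chi(g)\ne0$. Since $\xi$ is bounded by a multiple of one of the norms, \eqref{eq-expansion} gives $\dist(\chi(u),0)\le C'\rho_{j+1}^t$ for all $u\in U_j$. So $\chi$ has order $t$, a contradiction.
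\end{proof}

\section{Existence of Lipschitz extensions}\label{sec-extension}

We keep the notation of Section~\ref{sec-characters}. Call a number $s\ge q$ \emph{good} if $|\cdot|_s$ vanishes identically for every ultraproduct of spaces in $\cL$. We have seen that all large $s$ are good.

The next lemma builds a map by repeatedly filling the holes of a perforated ball. Constructions of this kind were used for H\"older extensions in~\cite{LWY,WY}.

\begin{lemma}\label{lem-holder}
Let $s$ be good and $\theta=q/s$. There is $C(s)$ such that every Lipschitz map $f\colon\partial\Delta\to X$, $X\in\cL$, has an extension $F\colon\Delta\to X$ with
\[
d(F(x),F(y))\le C(s)\Lip(f)\,|x-y|^\theta.
\]
\end{lemma}

\begin{proof}
A \emph{perforation} of $\Delta$ is obtained by removing the interiors of finitely many disjoint homothetic copies of $\Delta$, with ratios $r_j\in(0,1/2]$, from the interior of $\Delta$. We claim that there is $K$ such that every $1$-Lipschitz map $\partial\Delta\to X$, $X\in\cL$, has a $K$-Lipschitz extension to some perforation which is $r_j^{\theta-1}$-Lipschitz on the boundary of the $j$th hole.

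Otherwise, counterexamples for $K=1,2,\dots$ define a sphere $f$ in an ultraproduct $Y$. Since $|[f]|_s=0$, we can write $[f]=\sum[f_j]$ and choose $r_j$ with $\Lip f_j<r_j^\theta$ and $\sum r_j^q$ as small as we please. Holes of these sizes fit into $\Delta$, as one sees by placing them in disjoint dyadic cubes of comparable sizes.

Put a rescaled copy of $f_j$ on the boundary of the $j$th hole. Join the holes in a tree pattern by disjoint polygonal arcs, and map the arcs to admissible paths. The perforation retracts piecewise linearly onto the union of the arcs and the boundaries of the holes, so the map extends admissibly to it. On $\partial\Delta$ this extension has class $\sum[f_j]=[f]$. After inserting a homotopy in a collar, it agrees there with $f$. For most indices this contradicts the choice of the counterexamples, and the claim follows.

Now normalize $\Lip f=1$. Apply the claim to $f$, then, after rescaling, in each hole, and so on. A hole of diameter $r$ has $r^{\theta-1}$-Lipschitz boundary values, and the extension $F$ is $Kr^{\theta-1}$-Lipschitz on its perforation. This defines $F$ on a dense subset of $\Delta$.

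Given $x,y$ in that subset, cut the segment $[x,y]$ where it leaves or enters a hole containing exactly one of $x,y$. These holes form two nested sequences with geometrically decreasing diameters. The endpoints of each piece lie in the perforation of one simplex, of diameter $r$ say, and the piece has length at most $\min(r,|x-y|)$. Summing over the pieces gives $d(F(x),F(y))\le C(s)|x-y|^\theta$. For $\theta<1$ this uses two geometric series, and for $\theta=1$ one adds the lengths. By completeness, $F$ extends to $\Delta$.
\end{proof}

\begin{lemma}\label{lem-vanish}
Let $s$ be good and $t>\bigl(1-\frac1{kq}\bigr)s$. Then $t>m$, and for every ultraproduct $Y$ of spaces in $\cL$, every character of order $t$ is trivial.
\end{lemma}

\begin{proof}
We have $t>q-1/k>m$. Let $\chi$ have order $t$. By \eqref{eq-small}, it suffices to prove that $\chi[f]=0$ for all sufficiently small spheres $f$ in a given bounded set. Lemma~\ref{lem-holder}, applied in each $X_i$, extends $f$ to a $\theta$-H\"older map $F$ from $\Delta$ into a small ball $B\subset Y$, where $\theta=q/s$. Let $B'$ be the concentric ball with $L_k$ times the radius, so that $\mu_k(B^k)\subset B'$.

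Lift the cochains $\chi\circ\Omega$ on $V_\infty(B')$ and $\chi\circ\Gamma$ on $V_\infty(B^k)$ to real cochains $\omega$ and $\beta$ with values in $(-1/2,1/2]$. Then
\begin{equation}\label{eq-size}
|\omega(\sigma)|\le C'(\diam\sigma)^t,\qquad|\beta(\sigma)|\le C'(\diam\sigma)^t,
\end{equation}
where $C'$ depends on $\chi$ and the bounded set, but not on $f$. By \eqref{eq-Omega}, the identities
\begin{equation}\label{eq-real}
\delta\omega=0,\qquad k\mu_k^*\omega-\sum_i\pi_i^*\omega=\delta\beta
\end{equation}
hold modulo $1$. If $B$ is small enough, all their terms are so small that they hold exactly. From now on constants may depend on anything except $h$.

Let $c$ be the Vietoris chain obtained by applying $F$ to the vertices of $\Delta_h$, and let $z=\partial c$. The chain $c$ has mesh $\lesssim h^\theta$ and mass $\lesssim h^{-q}$. The cycle $z$ has mesh $\lesssim h$ and mass $\lesssim h^{-m}$. By Lemma~\ref{lem-compare}(a),
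\begin{equation}\label{eq-period}
\chi[f]\equiv\omega(c)+O(h^{t-m})\pmod 1.
\end{equation}

Replace $\omega$ and $\beta$ by their antisymmetrizations. This preserves \eqref{eq-size} and \eqref{eq-real}. Antisymmetrization is chain homotopic to the identity by a homotopy $D$ of bounded mass that uses only the vertices of each simplex. So $\omega(c)$ changes by $\pm\omega(Dz)=O(h^{t-m})$, and \eqref{eq-period} is preserved too. It remains to prove that $\omega(c)\to0$ as $h\to0$.

\emph{Case 1: $m$ is odd.} Let $P=k\mu_k^*\omega$, $Q=\sum\pi_i^*\omega$ and $w=c^{\times k}$. By (V4), $Q^k(w)=k!\,\omega(c)^k$. The chain $\partial w$ has mass $\lesssim h^{1-kq}$ and mesh $\lesssim h^\theta$. Since $\omega^k$ is a cocycle, (V3) gives
\[
P^k(w)=k^k\omega^k(H\mu_k\partial w).
\]
By \eqref{eq-real},
\[
(P^k-Q^k)(w)=\sum_{j=0}^{k-1}(P^j\cup\beta\cup Q^{k-1-j})(\partial w).
\]
Estimating both expressions by \eqref{eq-size}, we get $|\omega(c)|^k\lesssim h^{\theta tk+1-kq}$. The exponent is positive by the assumption on $t$.

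\emph{Case 2: $m$ is even.} We first construct an alternating $m$-cochain $\alpha$ on $V_\infty(B')$, depending on $h$, such that
\begin{equation}\label{eq-alpha}
\delta\alpha=\omega,\qquad|\alpha(\sigma)|\lesssim h^m\quad\text{when }\diam\sigma\lesssim h.
\end{equation}
Extend $\omega$ multilinearly to finitely supported measures. Let $\phi_0(x)$ be the unit mass at $x$. For $j\ge1$ and $r_j=2^jh<\diam B'$, let $\phi_j(x)$ be the probability measure on an $r_j$-net of $B'$ with weights proportional to $\max(2r_j-d(x,v),0)$. At the first $j\ge1$ with $r_j\ge\diam B'$, let $\phi_j$ be a constant unit mass, and stop. For $j\ge1$ the measure $\phi_j(x)$ is supported within $2r_j$ of $x$, and $\|\phi_j(x)-\phi_j(y)\|_1\lesssim d(x,y)/r_j$ by (C1). Define
\[
\alpha(x_0,\dots,x_m)=-\sum_j\sum_{i=0}^m(-1)^i\,
\omega\bigl(\phi_j(x_0),\dots,\phi_j(x_i),\phi_{j+1}(x_i),\dots,\phi_{j+1}(x_m)\bigr).
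\]
The prism formula gives $\delta\alpha=\omega$.

Suppose that $(x_0,\dots,x_m)$ has diameter $\lesssim h$. The terms with $j=0$ are $O(h^t)$. In the other terms, subtract $\phi_j(x_i)$ from the arguments before it, and $\phi_{j+1}(x_i)$ from those after it. The value is unchanged because $\omega$ is alternating. Now $m$ arguments have norm $\lesssim h/r_j$, so the term is $O(r_j^t(h/r_j)^m)$. Since $t>m$, the sum is $O(h^m)$. Antisymmetrizing $\alpha$ gives \eqref{eq-alpha}.

Let $P=k\mu_k^*\alpha$, $Q=\sum\pi_i^*\alpha$ and $w=z^{\times k}$. By \eqref{eq-real} and (V1), $P-\beta-Q$ is a coboundary on $V_\infty(B^k)$. Pull these cochains back to the product $(\partial\Delta_h)^k$. There $Q$ is a cocycle, since $\omega$ is alternating and $\partial\Delta_h$ has dimension $m$. So $P-\beta$ and $Q$ become cohomologous cocycles. As $w$ is the image of the fundamental cycle of this product, (V4) gives
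\[
(P-\beta)^k(w)=Q^k(w)=k!\,\alpha(z)^k=k!\,\omega(c)^k.
\]
On the other hand, (V3) gives $P^k(w)=k^k\,\delta(\alpha^k)(H\mu_kw)$. By \eqref{eq-size} and \eqref{eq-alpha}, both $\delta(\alpha^k)$ and $(P-\beta)^k-P^k$ are $O(h^{t+m(k-1)})$ on simplices of diameter $\lesssim h$. Since $w$ has mass $\lesssim h^{-mk}$, we conclude that $|\omega(c)|^k\lesssim h^{t-m}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemmas~\ref{lem-characters} and~\ref{lem-vanish}, if $s$ is good, so is $\max\bigl(q,(1-\frac1{2kq})s\bigr)$. Starting from a large $s$, we find after finitely many steps that $q$ is good. Lemma~\ref{lem-holder} with $\theta=1$ then shows that the spaces in $\cL$ are Lipschitz $m$-connected.

(i)$\implies$(v). The space $X$ belongs to a class $\cC$ and is Lipschitz $0$-connected. By the preceding paragraph and induction, it is Lipschitz $m$-connected for every $m$. Theorem~\ref{thm-LS} applies.

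(v)$\implies$(ii), (iii), (iv). The space $X$ is a Lipschitz retract of $\ell^\infty(X)$. The latter has the arithmetic means, the coordinatewise median, and the Lipschitz clustering property~\cite[\S2]{Kovalev26}. All three pass to Lipschitz retracts.

(iii)$\implies$(v). A Lipschitz mixer fills Lipschitz spheres of every positive dimension with a controlled constant (\cite[Theorem 2.1]{Hohti} and~\cite[\S2.6]{Heinonen}). Since $X$ is quasiconvex, Theorem~\ref{thm-LS} applies again.

Finally, (ii)$\implies$(i) is trivial, and (iv)$\implies$(i) holds because a Lipschitz retraction $X(2)\to X(1)$ is a Lipschitz mean.
\end{proof}

Theorem~\ref{thm-euclid} follows. A closed subset of $\R^d$ is complete and doubling, and a Lipschitz retract of $\R^d$ inherits both quasiconvexity and a Lipschitz mean.

\section{Questions and remarks}\label{sec-remarks}

The doubling hypothesis cannot be removed from Theorem~\ref{thm-main} or Theorem~\ref{thm-BT}. Keesling's space, described in~\cite[Example 2.2]{Kovalev}, is complete and geodesic and has a Lipschitz mean, yet it is not simply connected. Bounded turning cannot replace quasiconvexity in Theorem~\ref{thm-euclid}, since the von Koch arc has a Lipschitz mean~\cite[Proposition 3.1]{Kovalev}. Nor can connectedness replace bounded turning in Theorem~\ref{thm-BT}.

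\begin{example}
Give the dyadic solenoid $(\R\times\Q_2)/\Z[1/2]$ the quotient metric. It is compact, connected and doubling, but not locally connected. Division by $2$ is a Lipschitz automorphism of $\R\times\Q_2$ that maps $\Z[1/2]$ onto itself. Thus $(a+b)/2$ is a Lipschitz mean on the solenoid.
\end{example}

Theorem~\ref{thm-main} also excludes Lipschitz means on spaces with no topological obstruction.

\begin{example}
The Heisenberg groups and the Grushin plane are complete, geodesic and doubling, and they are homeomorphic to Euclidean spaces. Each has a nontrivial Lipschitz homotopy group~\cite{DHLT}. Hence none of them admits a Lipschitz $n$-mean for any $n\ge2$.
\end{example}

The Lipschitz connectivity constants that we obtain depend only on the dimension of the sphere, on $n$ and $\Lip\mu$, and on the doubling and quasiconvexity constants. Because of the ultraproducts, the proof gives no explicit bounds.

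\begin{question}
Does Theorem~\ref{thm-main} hold with finite Nagata dimension in place of the doubling property?
\end{question}

The extension theorem of~\cite{LS} holds in that generality. However, Lemma~\ref{lem-compress} relies on the polynomial growth of nets.

\begin{question}
Does every complete doubling space of bounded turning with a Lipschitz mean admit a Lipschitz mixer?
\end{question}

The answer is positive for arcs by~\cite[Theorem 1.1]{Kovalev} and for quasiconvex spaces by Theorem~\ref{thm-main}. In general, Theorem~\ref{thm-BT} removes the topological obstructions.

\begin{thebibliography}{99}

\bibitem{Aumann} G. Aumann, \emph{\"Uber R\"aume mit Mittelbildungen}, Math. Ann. 119 (1944), 210--215.

\bibitem{Banaszczyk} W. Banaszczyk, \emph{Closed subgroups of nuclear spaces are weakly closed}, Studia Math. 80 (1984), 119--128.

\bibitem{DHLT} N. DeJarnette, P. Haj\l asz, A. Lukyanenko, and J. T. Tyson, \emph{On the lack of density of Lipschitz mappings in Sobolev spaces with Heisenberg target}, Conform. Geom. Dyn. 18 (2014), 119--156.

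\bibitem{Eckmann} B. Eckmann, \emph{R\"aume mit Mittelbildungen}, Comment. Math. Helv. 28 (1954), 329--340.

\bibitem{EGH} B. Eckmann, T. Ganea, and P. J. Hilton, \emph{Generalized means}, in: Studies in Mathematical Analysis and Related Topics, Stanford Univ. Press, 1962, 82--92.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{Heinonen} J. Heinonen, \emph{Lectures on Lipschitz Analysis}, Report 100, University of Jyv\"askyl\"a, 2005.

\bibitem{Hohti} A. Hohti, \emph{On absolute Lipschitz neighbourhood retracts, mixers, and quasiconvexity}, Topology Proc. 18 (1993), 89--106.

\bibitem{Hopf} H. Hopf, \emph{\"Uber die Topologie der Gruppen-Mannigfaltigkeiten und ihre Verallgemeinerungen}, Ann. of Math. 42 (1941), 22--52.

\bibitem{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State Univ. Press, 1965.

\bibitem{Kovalev} L. V. Kovalev, \emph{Lipschitz means and mixers on metric spaces}, arXiv:2208.03818.

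\bibitem{Kovalev26} L. V. Kovalev, \emph{Lipschitz clustering in normed spaces and barycentric spaces}, arXiv:2610.31555.

\bibitem{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. 2005, no. 58, 3625--3655.

\bibitem{LWY} A. Lytchak, S. Wenger, and R. Young, \emph{Dehn functions and H\"older extensions in asymptotic cones}, J. Reine Angew. Math. 763 (2020), 79--109.

\bibitem{Pietsch} A. Pietsch, \emph{Nuclear Locally Convex Spaces}, Springer, 1972.

\bibitem{Riley} T. R. Riley, \emph{Higher connectedness of asymptotic cones}, Topology 42 (2003), 1289--1352.

\bibitem{Weinberger} S. Weinberger, \emph{On the topological social choice model}, J. Econom. Theory 115 (2004), 377--384.

\bibitem{WY} S. Wenger and R. Young, \emph{Constructing H\"older maps to Carnot groups}, arXiv:1810.02700.

\end{thebibliography}

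\end{document}
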